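\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[The basis theorem for integrally closed ideals]{The Hilbert basis theorem fails for integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct, over every field, a two-dimensional domain $D$ such that the ascending chain condition on integrally closed ideals holds in $D$ but not in $D[X]$; in positive characteristic, $D$ is a unique factorization domain. We also show that the condition holds in every finitely generated algebra over the integral closure of a Noetherian domain.
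\end{abstract}

\maketitle

\section{Introduction}
The \emph{integral closure} of an ideal $I$ of a domain $D$ is obtained by extending $I$ to the valuation overrings of $D$ and contracting back. This construction goes back to W. Krull, who called it the \emph{$b$-operation}, and it is the basis of O. Zariski's theory of complete ideals \cite[Appendix 4]{ZS}. A ring is \emph{$b$-Noetherian} if its integrally closed ideals satisfy the ascending chain condition. For a domain, this means that each ideal has finitely many elements that generate its extension to all valuation overrings at once.

These domains were studied by Fontana and Picozza \cite{FP}. They proved that a $b$-Noetherian domain has Noetherian spectrum, that it is a Mori domain if it is integrally closed, and that it need not be Noetherian. The first test for such a chain condition is whether it passes from $D$ to $D[X]$, and the answer is known for the other classical closure operations. It is positive for radical ideals \cite{OP} and for $w$-ideals \cite{WM}. For divisorial ideals (that is, for Mori domains) it is negative in general \cite{Ro90}, but positive if $D$ is integrally closed \cite{Qu} or contains an uncountable field \cite{Ro89}. To our knowledge, the case of integrally closed ideals has remained open.

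We settle this problem in the negative: for every field $k_0$, there is a two-dimensional $b$-Noetherian domain $D\supseteq k_0$ such that neither $D[X]$ nor $D[[X]]$ is $b$-Noetherian (Theorems \ref{teor:bnoeth} and \ref{teor:fail}). If $k_0$ has positive characteristic, then $D$ is a unique factorization domain (Proposition \ref{prop:ufd}). Hence, the two hypotheses that suffice for Mori domains do not suffice here, even together (Corollary \ref{cor:main}). The proof divides the space of valuation rings in two parts: one is covered by the Zariski spaces of finitely many Noetherian rings (Section \ref{sect:aux}), while on the other an ideal of $D$ can be approximated by an ideal of a Noetherian ring (Section \ref{sect:example}). Before the construction, we give some positive results. The main one is that every finitely generated algebra over the integral closure of a Noetherian domain is $b$-Noetherian (Theorem \ref{teor:closure}), which strengthens Heinzer's theorem that this integral closure has Noetherian spectrum \cite{He}.

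\section{Background}
All rings are commutative and unitary.

\subsection{Valuations and integral closure}
If $D$ is a subring of a field $L$, the \emph{Zariski space} $\Zar(L|D)$ is the set of valuation rings of $L$ containing $D$. The additive valuation associated to $V\in\Zar(L|D)$ is denoted by $v$.

We write $\overline{I}$ for the integral closure of an ideal $I$. If $I$ is an ideal of $D$, then
\begin{equation}\label{eq:valuative}
\overline{I}=D\cap\bigcap\{IV\mid V\in\Zar(L|D)\};
\end{equation}
see \cite[Section 6.8]{HS}. Integral dependence on an ideal is preserved by ring homomorphisms, commutes with localization, and can be tested modulo the nilradical. If $R\subseteq S$ is an integral or a faithfully flat extension, then $\overline{IS}\cap R=\overline{I}$ for every ideal $I$ of $R$ \cite[Sections 1.1 and 1.6]{HS}.

\subsection{$b$-Noetherian rings}\label{sect:bnoeth}
A ring $R$ is $b$-Noetherian if and only if every ideal $I$ contains a finitely generated ideal $J$ with $I\subseteq\overline{J}$. By \eqref{eq:valuative}, a domain $D\subseteq L$ is $b$-Noetherian if and only if every ideal $I$ has a finite subset $\Phi$ such that $IV=\Phi V$ for all $V\in\Zar(L|D)$.

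By the facts just recalled, quotients and localizations of $b$-Noetherian rings are $b$-Noetherian. Moreover, $R$ is $b$-Noetherian if its reduction $R_\red$ is, or if it has an integral or a faithfully flat extension that is $b$-Noetherian.

\subsection{Noetherian and factorial domains}\label{sect:nagata}
We use three classical theorems; see \cite{Na} and \cite[Chapter 4]{HS} for the first two and \cite{Na57} for the third.
\begin{itemize}
\item (Mori--Nagata) The integral closure of a Noetherian domain in a finite extension of its quotient field is a Krull domain.
\item (Nagata) The integral closure of a reduced complete Noetherian local ring in its total quotient ring is a finite module.
\item (Nagata's criterion) If $x$ is a prime element of a domain $D$, $\bigcap_nx^nD=(0)$ and $D[1/x]$ is a unique factorization domain (UFD), then $D$ is a UFD.
\end{itemize}

The following observation is essentially due to Gilmer and Heinzer \cite{GH}.
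\begin{lemma}\label{lemma:GH}
Let $C$ be a Noetherian ring and let $P:=C[T_1,T_2,\ldots]$ be a polynomial ring. Every localization of $P$ of finite Krull dimension is Noetherian.
\end{lemma}
\begin{proof}
A prime ideal $Q$ of $P$ that survives in the localization has finite height. It is the union of the ascending chain of the finitely generated primes $(Q\cap C[T_1,\ldots,T_n])P$, and so it is one of them. Cohen's theorem gives the claim.
\end{proof}

\section{Positive results}
In dimension one, there are no integrally closed $b$-Noetherian domains besides the Noetherian ones.
\begin{prop}\label{prop:krull}
An integrally closed $b$-Noetherian domain $D$ is a Krull domain. In particular, if $\dim(D)\leq 1$ then $D$ is Noetherian.
\end{prop}
\begin{proof}
By \cite{FP}, $D$ is a Mori domain, so we need only show that it is completely integrally closed. Suppose that $c\neq 0$ and $cu^n\in D$ for all $n\geq 0$. For some $n$, the element $cu^{n+1}$ is integral over $(c,cu,\ldots,cu^n)$. This rules out $v(u)<0$ for every valuation overring $V$ of $D$, and so $u\in D$.
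\end{proof}

Module-finite extensions also cause no difficulty.
\begin{prop}\label{prop:finite}
Let $D\subseteq E$ be domains, with $E$ finite as a $D$-module. If $D$ is $b$-Noetherian, so is $E$.
\end{prop}
\begin{proof}
Let $Q\subseteq L$ be the quotient fields of $D$ and $E$, and identify $L$ with $Q^n$ in such a way that $E\subseteq D^n$. Given a nonzero ideal $I$ of $E$, let $\Delta\neq(0)$ be the ideal of $D$ generated by the determinants of the $n$-tuples of elements of $I$. There is a finite set $\Phi\subseteq I$ such that $\Delta$ is integral over the ideal generated by the determinants of the $n$-tuples from $\Phi$.

Take $W\in\Zar(L|E)$ and let $V:=W\cap Q$. Then $\Delta V$ is generated by $\det(a_1,\ldots,a_n)$ for some $a_1,\ldots,a_n\in\Phi$. By Cramer's rule, $I\subseteq a_1V+\cdots+a_nV$, and thus $IW=\Phi W$.
\end{proof}

The integral closure of a Noetherian domain need not be a finite module, nor a Noetherian ring \cite[Appendix, Example 5]{Na}. Nevertheless, the basis theorem holds for it.
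\begin{teor}\label{teor:closure}
Let $D$ be a Noetherian domain, let $L$ be a finite extension of its quotient field, and let $E$ be a subring of $L$ containing $D$ and integral over $D$. Then every finitely generated $E$-algebra is $b$-Noetherian.
\end{teor}
\begin{proof}
Let $D'$ be the integral closure of $D$ in $L$. The ring $D'[X_1,\ldots,X_n]$ is integral over $E[X_1,\ldots,X_n]$, and it is the integral closure of $D[X_1,\ldots,X_n]$ in $L(X_1,\ldots,X_n)$. By Section \ref{sect:bnoeth}, it is thus enough to prove that $D'$ is $b$-Noetherian. Replacing $D$ with a finite extension, we may assume that $L$ is the quotient field of $D$.

Suppose first that $D$ is local, with completion $\widehat{D}$, and let $T:=D'\otimes_D\widehat{D}$. By flatness, the nonzero elements of $D$ are regular in $\widehat{D}$, and $\widehat{D}\subseteq T\subseteq L\otimes_D\widehat{D}$. Hence, $T_\red$ lies between $\widehat{D}_\red$ and its integral closure in its total quotient ring, and so it is Noetherian. It follows that $T$ is $b$-Noetherian; since $T$ is faithfully flat over $D'$, so is $D'$.

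In the general case, let $I$ be a nonzero ideal of $D'$. For a nonzero finitely generated ideal $J\subseteq I$, define
\begin{equation*}
Z(J):=\{P\in\Spec(D)\mid I_P\nsubseteq(\overline{J})_P\}.
\end{equation*}
We claim that $Z(J)$ is closed. Let $a_1,\ldots,a_r$ be nonzero generators of $J$, and let $T_j$ be the integral closure of $D[a_1/a_j,\ldots,a_r/a_j]$; it is a Krull domain containing $D'$. Every member of $\Zar(L|D)$ contains some $T_j$, and so $\overline{J}=D'\cap\bigcap_ja_jT_j$. Localizing each $T_j$ at the height-one primes containing $a_j$, we get a finite set $\mathcal{V}$ of discrete valuation rings such that $\overline{J}=D'\cap\bigcap_{V\in\mathcal{V}}JV$.

Let $Q_1,\ldots,Q_t$ be the centers on $D$ of those $V\in\mathcal{V}$ for which $IV\neq JV$. If $Q_i\subseteq P$, then the elements of $D\setminus P$ are units in the corresponding $V$, and so $P\in Z(J)$. If $P$ contains no $Q_i$, choose $c\in D\setminus P$ lying in every $Q_i$; then $c^NI\subseteq\overline{J}$ for large $N$, and $P\notin Z(J)$. Therefore, $Z(J)$ is the closure of $\{Q_1,\ldots,Q_t\}$, as claimed.

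Since $\Spec(D)$ is a Noetherian space, we can choose $J$ such that $Z(J)$ is minimal. If $P\in Z(J)$, the local case gives a finitely generated $J'$, with $J\subseteq J'\subseteq I$, such that $P\notin Z(J')$; then $Z(J')\subsetneq Z(J)$, a contradiction. Hence $Z(J)$ is empty, that is, $I\subseteq\overline{J}$.
\end{proof}

Here it is not enough to assume that $D$ is $b$-Noetherian. Let $S$ be the additive monoid generated by the numbers $2-2^{-n}$, $n\geq 0$, let $F$ be a field, and let $D$ be the localization of $F[t^a\mid a\in S]$ at the ideal generated by the $t^a$ with $a>0$. The integral closure of $D$ is a valuation ring $V$ with value group $\Z[1/2]$, which is not $b$-Noetherian. On the other hand, $S$ is well-ordered; so every nonzero ideal $I$ of $D$ contains a generator of $IV$, and $D$ is $b$-Noetherian.

\section{An auxiliary ring}\label{sect:aux}
The counterexample will be a subring of an infinite integral extension $B$ of a polynomial ring in two variables. In this section we define $B$ and show that it behaves like a Noetherian ring on a large part of its Zariski space.

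Fix an infinite field $k_0$. Let $p$ be its characteristic if this is positive, and let $p:=2$ otherwise. For $n\geq 1$, set
\begin{equation*}
\theta_n:=p^{-n},\qquad q_n:=p^{2n},\qquad\Theta_n:=\{0,2,\theta_1,\ldots,\theta_n\}.
\end{equation*}
Take independent indeterminates over $k_0$:
\begin{equation*}
x,\quad y,\quad h_{n,i}\ \ (1\leq i\leq n),\quad s_{n,i,\theta}\ \ (n\geq 1,\ 0\leq i\leq n,\ \theta\in\Theta_n).
\end{equation*}
We denote the last two families by $h$ and $s$. Let $K:=k_0(h,s)$, let $\Omega$ be an algebraic closure of $K(x,y)$, and let $e:=y/x$. We choose compatible $p$-power roots of $x$ and $y$ in $\Omega$, so that $x^a$, $y^a$ and $e^a$ are defined for $a\in\Z[1/p]$, and we put
\begin{equation*}
g_\theta:=x^{\theta+\theta^2}y^{2-\theta}=x^{2+\theta^2}e^{2-\theta}.
\end{equation*}
In particular, $g_0=y^2$ and $g_2=x^6$; if $\theta\in\Theta_n$, then $g_\theta^{q_n}\in k_0[x,y]$. For $n\geq 1$ and $0\leq i\leq n$, choose $\eps_{n,i}\in\Omega$ such that
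\begin{equation}\label{eq:eps}
\eps_{n,i}^{q_n}=\sum_{\theta\in\Theta_n}s_{n,i,\theta}\,g_\theta^{q_n}.
\end{equation}
We define $B:=K[x,y][\eps]$, where $\eps$ is the family of all the $\eps_{n,i}$. For $V\in\Zar(\Omega|B)$, we write $v(x,y):=\min\{v(x),v(y)\}$.

Let $\omega$ be an extension to $\Omega$ of the valuation of $K(x,y)$ given by the order at the origin. It is trivial on $K(e)$, which we regard as a subfield of its residue field. Since $\omega(g_\theta)=2+\theta^2$, we have $\omega(\eps_{n,i})=2$, and the residue $\sigma_{n,i}$ of $\eps_{n,i}/y^2$ satisfies $\sigma_{n,i}^{q_n}=s_{n,i,0}$. Consequently,
\begin{equation}\label{eq:indep}
e,\quad h,\quad \sigma,\quad (s_{n,i,\theta})_{\theta\neq 0}
\end{equation}
together form an algebraically independent family over $k_0$.

We will use twice the following elementary fact: if $u_1,u_2,\ldots$ are algebraically independent over a field $F$, then the monomials in which each $u_j$ has exponent less than $r_j$ are linearly independent over $F(u_1^{r_1},u_2^{r_2},\ldots)$. If $\rho$ is a multi-index, $|\rho|$ is the sum of its entries.

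\begin{lemma}\label{lemma:order}
Let $F$ be a field between $k_0(s)$ and $K$, and let $f\in F[x,y][\eps]$ be nonzero. Then:
\begin{enumerate}[(a)]
\item\label{order:a} $\omega(f)$ is a nonnegative integer, and the residue $f^\ast$ of $f/x^{\omega(f)}$ is a polynomial in $e$, of degree at most $\omega(f)$, with coefficients in $F(\sigma)$;
\item\label{order:b} $v(f)\geq\omega(f)\,v(x,y)$ for every $V\in\Zar(\Omega|B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:eps}, we can write $f=\sum_\rho a_\rho\eps^\rho$, where $0\neq a_\rho\in F[x,y]$ and each $\eps_{n,i}$ occurs with exponent less than $q_n$. Let $\alpha$ be the minimum of the integers $\omega(a_\rho)+2|\rho|$. The residue of $f/x^\alpha$ is the sum of the terms $a_\rho^\ast e^{2|\rho|}\sigma^\rho$ over those $\rho$ that attain the minimum; here $a_\rho^\ast\in F[e]$ is nonzero and has degree at most $\omega(a_\rho)$. By \eqref{eq:indep}, the $\sigma^\rho$ are linearly independent over $K(e)$. Hence the residue is nonzero, $\omega(f)=\alpha$, and \ref{order:a} follows.

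If $V\in\Zar(\Omega|B)$, then $v(a_\rho)\geq\omega(a_\rho)v(x,y)$, while \eqref{eq:eps} gives $v(\eps_{n,i})\geq 2v(x,y)$. This proves \ref{order:b}.
\end{proof}

The next two lemmas concern the valuations for which the inequality in \ref{order:b} is far from being sharp.
\begin{lemma}\label{lemma:dichotomy}
Let $f\in B$ be nonzero. There is an integer $j\geq 1$ such that every $V\in\Zar(\Omega|B)$ satisfying $v(f)\geq(\omega(f)+1)v(x,y)$ contains $1/e$ or $e^j/x$.
\end{lemma}
\begin{proof}
Since $B$ is integral over $K[x,y]$, there is a nonzero $f_1\in B$ such that $a:=ff_1\in K[x,y]$. Let $d:=\omega(a)$, let $a_d$ be the homogeneous component of $a$ of degree $d$, and set $j:=d+1$.

Let $V$ be as in the statement. Lemma \ref{lemma:order}\ref{order:b}, applied to $f_1$, gives $v(a)\geq(d+1)v(x,y)$. The same bound holds for $a-a_d$, and hence for $a_d$. Suppose $1/e\notin V$, so that $v(e)>0$ and $v(x,y)=v(x)$. Write $a_d=x^de^cu(e)$, where $c\leq d$ and $u$ is a polynomial over $K$ with $u(0)\neq 0$. Then $u(e)$ is a unit of $V$, and so $cv(e)\geq v(x)$. Thus $e^j/x\in V$.
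\end{proof}

\begin{lemma}\label{lemma:cover}
Let $j\geq 1$. There are finitely many Noetherian rings between $B$ and $\Omega$ such that every $V\in\Zar(\Omega|B)$ containing $1/e$ or $e^j/x$ contains one of them.
\end{lemma}
\begin{proof}
Fix $m$ such that $2\theta_m\leq 1/j$. We call a pair $(C,\theta)$ \emph{admissible} if $\theta\in\Theta_m$ and $C$ is a finitely generated $k_0$-subalgebra of $\Omega$, algebraic over $k_0(x,y)$, that contains $x$, $y$, $g_\theta$ and the elements $(g_\eta/g_\theta)^{q_n}$ for all $n\geq m$ and $\eta\in\Theta_n$.

We first associate a Noetherian ring to an admissible pair. For $n\geq m$, let $u_{n,i}:=\eps_{n,i}/g_\theta$; then
\begin{equation}\label{eq:u}
u_{n,i}^{q_n}=s_{n,i,\theta}+\sum_{\eta\in\Theta_n\setminus\{\theta\}}s_{n,i,\eta}\,(g_\eta/g_\theta)^{q_n}.
\end{equation}
Hence, $P:=C[h,s,u]$ is generated over $C$ by the family obtained from $(h,s)$ by replacing $s_{n,i,\theta}$ with $u_{n,i}$, for every $n\geq m$ and every $i$. Since $(h,s)$ is algebraically independent over $C$, so is the new family, as one sees by counting transcendence degrees for $n$ in a bounded range. Thus $P$ is a polynomial ring over $C$. The ring $K[C,u]$ is a localization of $P$, and it has finite dimension since it is integral over the finitely generated $K$-algebra $K[C]$. By Lemma \ref{lemma:GH} it is Noetherian, and therefore so is
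\begin{equation*}
S(C,\theta):=K[C,u][\eps_{n,i}\mid n<m].
\end{equation*}
This ring contains $B$ and is integral over $K[C]$. In particular, every $V\in\Zar(\Omega|B)$ containing $C$ contains $S(C,\theta)$.

It remains to exhibit enough admissible pairs. Since $g_\eta/g_0=x^{\eta^2}e^{-\eta}$, the pair $(k_0[x,y,1/e],0)$ is admissible; it accounts for the $V$ containing $1/e$. For $\theta\in\Theta_m$, let
\begin{equation*}
C_\theta:=k_0\bigl[x,\ y,\ ex^{-2\theta_m},\ g_\theta,\ (g_\eta/g_\theta)_{\eta\in\Theta_m}\bigr].
\end{equation*}
If $n\geq m$ and $\eta\in\Theta_n\setminus\Theta_m$, then $\tau:=\theta_m-\eta$ is a positive element of $p^{-n}\Z$, and
\begin{equation*}
g_\eta/g_\theta=(g_{\theta_m}/g_\theta)\,(ex^{-2\theta_m})^{\tau}x^{\tau^2}.
\end{equation*}
As $q_n\tau$ and $q_n\tau^2$ are positive integers, $(C_\theta,\theta)$ is admissible. If $e^j/x\in V$, then $v(e)\geq v(x)/j\geq 2\theta_mv(x)$; hence $V$ contains $C_\theta$, for any $\theta\in\Theta_m$ that minimizes $v(g_\theta)$.
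\end{proof}

\begin{prop}\label{prop:far}
Let $I$ be a subset of $B$ and let $f\in B$ be nonzero. There is a finite set $\Phi\subseteq I$ such that $IV=\Phi V$ for every $V\in\Zar(\Omega|B)$ satisfying $v(f)\geq(\omega(f)+1)v(x,y)$.
\end{prop}
\begin{proof}
By Lemmas \ref{lemma:dichotomy} and \ref{lemma:cover}, there are Noetherian rings $S_1,\ldots,S_r\supseteq B$ such that each of these $V$ contains some $S_i$. Choose a finite $\Phi\subseteq I$ that generates all of $IS_1,\ldots,IS_r$.
\end{proof}

\section{The counterexample}\label{sect:example}
We keep the notation of the previous section. The obstacle to the chain condition in $B$ is the ideal generated by the $\eps_{n,i}$. We now hide these elements behind linear terms, which can be cancelled in low order in a polynomial extension but not in the ring itself.

Choose distinct nonzero elements $\lambda_0,\lambda_1,\ldots$ of $k_0$. Let $h_{n,0}:=-(h_{n,1}+\cdots+h_{n,n})$ and
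\begin{equation*}
z_{n,i}:=h_{n,i}(y-\lambda_ix)+\eps_{n,i}\qquad(n\geq 1,\ 0\leq i\leq n).
\end{equation*}
Let $t$ be the family of the elements $h_{n,i}^{q_n}$, for $1\leq i\leq n$. We define
\begin{equation*}
k:=k_0(t,s)\qquad\text{and}\qquad D:=k[x,y][z_{n,i}\mid n\geq 1,\ 0\leq i\leq n].
\end{equation*}
We have $k[x,y]\subseteq D\subseteq B$, and these extensions are integral because $K$ is algebraic over $k$. Hence, $\dim(D)=2$ and $\Zar(\Omega|D)=\Zar(\Omega|B)$.

For an integer $\alpha\geq 0$, let $B_\alpha$ be the Noetherian ring $K[x,y][\eps_{n,i}\mid n\leq\alpha]$.
\begin{lemma}\label{lemma:approx}
If $f\in D$ and $\omega(f)\geq\alpha$, there is an $f'\in B_\alpha$ such that $\omega(f-f')\geq\alpha+1$.
\end{lemma}
\begin{proof}
Write $f=\sum_\mu f_\mu z^\mu$, where the $z^\mu$ are distinct monomials in the $z_{n,i}$ with $n>\alpha$, and the $f_\mu$ are nonzero elements of $k[x,y][z_{n,i}\mid n\leq\alpha]$. We claim that
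\begin{equation}\label{eq:nocancel}
\omega(f_\mu)+|\mu|\geq\alpha\quad\text{for every }\mu.
\end{equation}

Suppose that the minimum $\beta$ of these numbers is less than $\alpha$, and let $M$ be the set of the $\mu$ that attain it. Let $F:=k(h_{n,i}\mid n\leq\alpha)$. By Lemma \ref{lemma:order}\ref{order:a}, if $\mu\in M$ then $f_\mu^\ast$ is a nonzero element of $F(\sigma)[e]$ of degree at most $\beta-|\mu|$. Moreover, $\omega(z_{n,i})=1$ and $z_{n,i}^\ast=h_{n,i}(e-\lambda_i)$. Since the residue of $f/x^\beta$ is zero, we get
\begin{equation}\label{eq:relation}
\sum_{\mu\in M}f_\mu^\ast(e)\prod_{n>\alpha}\,\prod_{i=0}^n\bigl(h_{n,i}(e-\lambda_i)\bigr)^{\mu_{n,i}}=0.
\end{equation}
The left-hand side is a polynomial over $F(\sigma)[e]$ in the $h_{n,i}$ with $n>\alpha$ and $i\geq 1$. Its degree is less than $\alpha$, and so less than each $q_n$ with $n>\alpha$. By \eqref{eq:indep}, the monomials of such degrees are linearly independent over $F(\sigma)(e)$. Therefore, \eqref{eq:relation} remains true if we replace these $h_{n,i}$ with indeterminates $H_{n,i}$ over $F(\sigma)[e]$, and $h_{n,0}$ with $H_{n,0}:=-(H_{n,1}+\cdots+H_{n,n})$.

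Fix $\mu\in M$. There are at least $\alpha-|\mu|$ indices $l\in\{1,\ldots,\alpha\}$ such that $\mu_{n,l}=0$ for all $n$. Take one of them, and substitute $e=\lambda_l$ in the polynomial identity just obtained. The terms with a factor $H_{n,l}(e-\lambda_l)$ disappear. The other terms are scalar multiples of distinct monomials in the linear forms $H_{n,i}$ with $i\neq l$, and these forms are algebraically independent. Since $\lambda_l\neq\lambda_i$ for $i\neq l$, we obtain $f_\mu^\ast(\lambda_l)=0$. Thus $f_\mu^\ast$ has at least $\alpha-|\mu|>\beta-|\mu|$ roots, a contradiction. This proves \eqref{eq:nocancel}.

Let now $f'\in B_\alpha$ be obtained from $\sum_\mu f_\mu z^\mu$ by replacing $z_{n,i}$ with $h_{n,i}(y-\lambda_ix)$ for every $n>\alpha$. As $\omega(\eps_{n,i})=2$, this changes $z^\mu$ by an element of value at least $|\mu|+1$. By \eqref{eq:nocancel}, $\omega(f-f')\geq\alpha+1$.
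\end{proof}

\begin{teor}\label{teor:bnoeth}
The domain $D$ is $b$-Noetherian.
\end{teor}
\begin{proof}
Let $I$ be a nonzero ideal of $D$. By Lemma \ref{lemma:order}\ref{order:a}, there is an $f_0\in I$ such that $\alpha:=\omega(f_0)$ is minimal. For each $f\in I$, choose $f'\in B_\alpha$ as in Lemma \ref{lemma:approx}. Since $B_\alpha$ is Noetherian, there is a finite set $\Phi_1\subseteq I$, containing $f_0$, such that $\{a'\mid a\in\Phi_1\}$ and $\{f'\mid f\in I\}$ generate the same ideal of $B_\alpha$. Let $\Phi_2\subseteq I$ be the finite set that Proposition \ref{prop:far} associates to $I$ and $f_0$. We show that $\Phi_1\cup\Phi_2$ generates $IV$ for every $V\in\Zar(\Omega|D)$.

Let $\gamma:=(\alpha+1)v(x,y)$. If $v(f_0)\geq\gamma$, then $IV=\Phi_2V$.

Suppose $v(f_0)<\gamma$. By Lemma \ref{lemma:order}\ref{order:b}, $v(f-f')\geq\gamma$ for every $f\in I$; in particular, $v(f_0')<\gamma$. Choose $a\in\Phi_1$ such that $v(a')$ is minimal. Then $v(a')<\gamma$, so that $v(a)=v(a')$. As $B_\alpha\subseteq V$, every $f\in I$ satisfies
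\begin{equation*}
v(f)\geq\min\{v(f'),\gamma\}\geq v(a')=v(a).
\end{equation*}
Hence $IV=aV$.
\end{proof}

\begin{teor}\label{teor:fail}
None of the rings $D[X]$, $D[[X]]$ and $D[y/x]$ is $b$-Noetherian.
\end{teor}
\begin{proof}
For $n\geq 1$ and $0\leq i\leq n$, let $\pi_{n,i}(X)$ be the product of the $X-\lambda_j$ with $0\leq j\leq n$ and $j\neq i$, and let
\begin{equation*}
G_n(X):=\sum_{i=0}^nz_{n,i}\,\pi_{n,i}(X)\in D[X].
\end{equation*}
The element $(y-\lambda_ix)\pi_{n,i}(e)$ does not depend on $i$, and $\sum_{i=0}^nh_{n,i}=0$. Therefore,
\begin{equation*}
G_n(e)=\sum_{i=0}^n\eps_{n,i}\,\pi_{n,i}(e).
\end{equation*}

Fix $n$. Consider the monomial valuation of $K(x,e)$, trivial on $K$, such that $v(x)=1$ and $v(e)=2\theta_n$, and extend it to $\Omega$. Its valuation ring $V$ has rank one and contains $D[e]$. We have
\begin{equation*}
v(g_\theta)=2+\theta^2+2\theta_n(2-\theta)=v(g_{\theta_n})+(\theta-\theta_n)^2.
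\end{equation*}
If $m<n$, then $\theta_n\notin\Theta_m$; so \eqref{eq:eps} gives $v(\eps_{m,i})>v(g_{\theta_n})$ for every $i$, and $v(G_m(e))>v(g_{\theta_n})$.

On the other hand, each $\eps_{n,i}/g_{\theta_n}$ is a unit of $V$, whose residue has $q_n$-th power $s_{n,i,\theta_n}$. These $n+1$ residues are algebraically independent over $k_0$, while the residue of $\pi_{n,i}(e)$ is the nonzero element $\pi_{n,i}(0)$ of $k_0$. Hence,
\begin{equation*}
v(G_n(e))=v(g_{\theta_n})<v(G_m(e))\quad\text{for every }m<n.
\end{equation*}

The substitution $X\mapsto e$ maps $D[X]$ onto $D[e]$; since $v(e)>0$, it also maps $D[[X]]$ into the completion of $V$. Thus, in each of the three rings, $G_n$ (or its image) is not integral over the ideal generated by $G_1,\ldots,G_{n-1}$. As $n$ was arbitrary, the integral closures of these ideals form a strictly ascending chain.
\end{proof}

In particular, Proposition \ref{prop:finite} does not extend to finitely generated overrings. We now turn to the factoriality of $D$.
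\begin{prop}\label{prop:ufd}
If $k_0$ has positive characteristic, then $D$ is a UFD.
\end{prop}
\begin{proof}
Since $q_n$ is a power of the characteristic, $z_{n,i}^{q_n}$ is equal to
\begin{equation*}
c_{n,i}:=h_{n,i}^{q_n}(y-\lambda_ix)^{q_n}+\sum_{\theta\in\Theta_n}s_{n,i,\theta}\,g_\theta^{q_n}\in k_0[t,s][x,y].
\end{equation*}
Take new indeterminates $Z_{n,i}$, and let
\begin{equation*}
R_0:=k_0[t,s][x,y][Z]/(Z_{n,i}^{q_n}-c_{n,i}),\qquad R:=R_0\otimes_{k_0[t,s]}k,
\end{equation*}
where the quotient is by all the indicated relations. Then $R$ is a localization of $R_0$, and it is a nonzero free $k[x,y]$-module.

The coefficient of $s_{n,i,2}$ in $c_{n,i}$ is a power of $x$. So, in $R_0[1/x]$, the relations can be solved for the $s_{n,i,2}$, and $R_0[1/x]$ is a polynomial ring over $k_0[x,1/x,y]$. Hence, $R[1/x]$ is a UFD and $R$ is a domain. The surjection $R\longrightarrow D$ is injective on $k[x,y]$, over which $R$ is integral; thus it is an isomorphism.

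Likewise, the coefficient of $s_{n,i,0}$ in $c_{n,i}$ is a power of $y$, so that $(R_0/xR_0)[1/y]$ is a polynomial ring over $k_0[y,1/y]$. The ring $R/xR$ is a nonzero free $k[y]$-module, and so it embeds in a localization of this polynomial ring. Therefore, $x$ is a prime element of $D$. Finally, $\bigcap_nx^nD=(0)$ by Lemma \ref{lemma:order}\ref{order:a}, and Nagata's criterion applies.
\end{proof}

\begin{cor}\label{cor:main}
Every field is contained in a two-dimensional $b$-Noetherian domain $D$ such that $D[X]$ and $D[[X]]$ are not $b$-Noetherian. If the field has positive characteristic, $D$ can be chosen to be a UFD.
\end{cor}
\begin{proof}
Enlarge the field to an infinite field $k_0$, and apply Theorems \ref{teor:bnoeth} and \ref{teor:fail} and Proposition \ref{prop:ufd}.
\end{proof}

By Proposition \ref{prop:krull}, two is the smallest possible dimension of an integrally closed counterexample. We can also take $D$ to be local: all the valuations in the proof of Theorem \ref{teor:fail} are centered on the maximal ideal $N$ generated by $x$, $y$ and the $z_{n,i}$, so the same proof applies to $D_N$. However, Proposition \ref{prop:ufd} relies on the Frobenius map, and we do not know whether there is an integrally closed counterexample containing $\mathbb{Q}$.

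\begin{thebibliography}{99}

\bibitem{FP}
Marco Fontana and Giampaolo Picozza.
\newblock On some classes of integral domains defined by Krull's a.b. operations.
\newblock {\em J. Algebra}, 341:179--197, 2011.

\bibitem{GH}
Robert Gilmer and William Heinzer.
\newblock The Noetherian property for quotient rings of infinite polynomial rings.
\newblock {\em Proc. Amer. Math. Soc.}, 76:1--7, 1979.

\bibitem{He}
William Heinzer.
\newblock Minimal primes of ideals and integral ring extensions.
\newblock {\em Proc. Amer. Math. Soc.}, 40:370--372, 1973.

\bibitem{HS}
Craig Huneke and Irena Swanson.
\newblock {\em Integral Closure of Ideals, Rings, and Modules}, volume 336 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem{Na57}
Masayoshi Nagata.
\newblock A remark on the unique factorization theorem.
\newblock {\em J. Math. Soc. Japan}, 9:143--145, 1957.

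\bibitem{Na}
Masayoshi Nagata.
\newblock {\em Local Rings}.
\newblock Interscience, New York, 1962.

\bibitem{OP}
Jack Ohm and Robert~L. Pendleton.
\newblock Rings with Noetherian spectrum.
\newblock {\em Duke Math. J.}, 35:631--639, 1968.

\bibitem{Qu}
Julien Querr\'e.
\newblock Id\'eaux divisoriels d'un anneau de polyn\^omes.
\newblock {\em J. Algebra}, 64:270--284, 1980.

\bibitem{Ro89}
Moshe Roitman.
\newblock On Mori domains and commutative rings with $CC^\perp$. I.
\newblock {\em J. Pure Appl. Algebra}, 56:247--268, 1989.

\bibitem{Ro90}
Moshe Roitman.
\newblock On polynomial extensions of Mori domains over countable fields.
\newblock {\em J. Pure Appl. Algebra}, 64:315--328, 1990.

\bibitem{WM}
Fanggui Wang and Roy~L. McCasland.
\newblock On strong Mori domains.
\newblock {\em J. Pure Appl. Algebra}, 135:155--165, 1999.

\bibitem{ZS}
Oscar Zariski and Pierre Samuel.
\newblock {\em Commutative Algebra. Vol. II}.
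\newblock Van Nostrand, Princeton, 1960.

\end{thebibliography}
\end{document}
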